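\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nd}{\mathcal{N}_{\delta}^{\gamma}}
\newcommand{\Nr}{\mathcal{N}_{\mathbf{r}}^{\gamma}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Sharp Nikodym estimates along curves]{Sharp estimates for Nikodym maximal functions along curves with finite crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constants and for all $1\le p\le\infty$, the $L^p\to L^p$ norm of the Nikodym maximal function formed from $\delta$-tubes in $\R^{d+1}$ with directions on a curve $\gamma$ in $\R^d$. For $p\ge2$ the norm is of order $(\log\delta^{-1})^{1/p}$ in every dimension, as conjectured by Govindan Sheri for non-degenerate curves. Neither smoothness nor curvature is needed: it is enough that $\gamma$ crosses each hyperplane a bounded number of times. The underlying result is a sharp, dimension-free $L^2$ bound $O(\sqrt{K\log N})$ for any sequence of $N$ directions with crossing number $K$. The proof unfolds the one-dimensional projections of the curve and then applies Rota's martingale inequality.
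\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\gamma\colon I:=[-1,1]\to\R^d$ be a continuous curve. To each $s\in I$ and $\delta>0$ we attach the tube
\[
T_\delta(s):=\{(y,t)\in\R^d\times I:|y-t\gamma(s)|\le\delta\}.
\]
This paper concerns the Nikodym maximal function
\[
\Nd g(x):=\sup_{s\in I}\Big|\frac1{|T_\delta(s)|}\int_{T_\delta(s)}g(x-y,t)\ud y\ud t\Big|,\qquad x\in\R^d,
\]
defined for $g\in L^1_{\mathrm{loc}}(\R^{d+1})$. A smooth curve is \emph{non-degenerate} if $\gamma^{(1)}(s),\dots,\gamma^{(d)}(s)$ are linearly independent for every $s$. For such curves and $p\ge2$, Govindan Sheri \cite{GS} bounded the $L^p$ norm of $\Nd$ by $O((\log\delta^{-1})^{d/p})$ and conjectured that the correct order is $(\log\delta^{-1})^{1/p}$; see \cite[\S5.2]{GS}.

We prove this under a much weaker hypothesis. The \emph{crossing number} $\kappa(V)$ of a finite sequence $V=(v_1,\dots,v_N)$ in $\R^d$ is the maximum, over all affine hyperplanes, of the number of indices $j$ for which $v_j$ and $v_{j+1}$ lie strictly on opposite sides of the hyperplane. For a curve, set
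\[
\kappa(\gamma):=\sup\big\{\kappa\big(\gamma(s_1),\dots,\gamma(s_N)\big):N\ge2,\ -1\le s_1\le\dots\le s_N\le1\big\}.
\]
This is finite for non-degenerate curves, curves of finite type and real analytic curves (see \S\ref{subsec:curves}). It is at most $D$ for polynomial curves of degree $D$, and at most $2$ for convex plane arcs, however rough.

\begin{theorem}\label{thm:main}
Let $\gamma\colon I\to\R^d$ be continuous and non-constant, with $K:=\kappa(\gamma)<\infty$. For all $0<\delta\le1/2$,
\[
\norm{\Nd}_{L^p(\R^{d+1})\to L^p(\R^d)}\sim_{d,p,\gamma}
\begin{cases}
(\log\delta^{-1})^{1/p}&\text{if }2\le p\le\infty,\\
\delta^{1-2/p}&\text{if }1\le p<2.
\end{cases}
\]
If $\gamma$ lies in the unit ball and $p\ge2$, then the norm is at most $C(K\log(dK/\delta))^{1/p}$, where $C$ is an absolute constant.
\end{theorem}

The upper bounds come from an estimate for line segments, in which the directions may be spaced arbitrarily. For $v\in\R^d$ and $V$ as above, write
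\[
\A_vg(x):=\frac12\int_Ig(x-tv,t)\ud t\qquad\text{and}\qquad\M_Vg:=\max_{1\le j\le N}|\A_{v_j}g|.
\]

\begin{theorem}\label{thm:discrete}
Let $N\ge2$, $K\ge1$, and let $V$ be a sequence of $N$ points in $\R^d$ with $\kappa(V)\le K$. Then
\[
\norm{\M_V}_{L^p(\R^{d+1})\to L^p(\R^d)}\le
\begin{cases}
C(K\log N)^{1/p}&\text{if }2\le p\le\infty,\\
C_pK^{1-1/p}N^{2/p-1}&\text{if }1\le p<2,
\end{cases}
\]
where $C$ is absolute and $C_p$ depends only on $p$.
\end{theorem}

For $N\ge K^3$ the $L^2$ bound is sharp in $K$ and $N$ simultaneously, already when $d=2$ (see \S\ref{subsec:sharpK}). Taking $g(x,t)=|f(x)|\chi_I(t)$ gives the same bound for the usual single-scale directional maximal function:
\begin{equation}\label{eq:directional}
\Big\lVert\max_{1\le j\le N}\frac12\int_I|f(\,\cdot-tv_j)|\ud t\Big\rVert_{L^2(\R^d)}\le C\sqrt{K\log N}\,\norm f_{L^2(\R^d)}.
\end{equation}
Points on the unit circle, listed in order, have crossing number at most $2$. Thus \eqref{eq:directional} contains the theorem of Katz \cite{Katz} for $N$ arbitrary directions in the plane, and extends it to curves in all dimensions.

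When $d=1$, Theorem~\ref{thm:main} is essentially the planar estimate of C\'ordoba \cite{Cor77}, together with its known sharpness (see \cite{Keich}). The operator $\Nd$ was introduced for $d=2$ by Mockenhaupt--Seeger--Sogge \cite[Lemma~1.4]{MSS} in their work on local smoothing. For $d=3$ it was used by Beltran--Guo--Hickman--Seeger \cite[Proposition~5.5]{BGHS} to bound the helical maximal function. The estimate in \cite{GS} sharpened both of these results.

The crossing hypothesis has a separate history, in the theory of directional averages. C\'ordoba \cite[pp.~222--223]{Cor82} used it to control each dyadic generation of directions by a square function. See also Christ--Duoandikoetxea--Rubio de Francia \cite[p.~202]{CDR} and, for arbitrary finite subsets of a curve, Di Plinio--Parissis \cite[Proposition~5.4 and Theorem~D]{DP21}. C\'ordoba's argument carries over to $\M_V$, as we recall in \S\ref{subsec:small p}, and we use it for $p<2$. At $p=2$ it gives $\sqrt K\log N$, and hence $O(\log\delta^{-1})$ for $\Nd$. To our knowledge, this was the best bound available for non-degenerate curves in any dimension $d\ge2$. Our main contribution is to replace this logarithm by its square root. Averages over segments of all lengths pose a different problem, which we do not address; see \cite{DP26} for recent progress.

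The proof has two steps, and uses neither the frequency decomposition nor the induction scheme of \cite{GS}. First, for each frequency $\xi$ we \emph{unfold} the sequence $\inn{v_j}{\xi}$, replacing it by its cumulative variation. This costs a factor $\sqrt K$. Second, after unfolding, the $TT^*$ kernel becomes
\[
\prod_{j\le i<k}e^{-|\inn{v_{i+1}-v_i}{\xi}|},\qquad j\le k.
\]
This is a product of Fourier transforms of symmetric probability measures. An inequality of Rota \cite{Rota} therefore bounds the interaction between the two halves of the sequence by an absolute constant. Consequently each dyadic generation adds $O(K)$ to the \emph{square} of the norm.

\subsection*{Outline of the paper}
Notation is fixed in \S\ref{sec:notation}. After that:
\begin{itemize}
\item \S\ref{sec:reductions} carries out the unfolding and derives the upper bounds in both theorems from Proposition~\ref{prop:main}.
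\item \S\ref{sec:proof} proves Proposition~\ref{prop:main}.
\item \S\ref{sec:sharp} supplies the lower bounds.
\item \S\ref{sec:ext} obtains the exponent $1/p$ for anisotropic tubes.
\end{itemize}

\section{Notational conventions}\label{sec:notation}

We write $A\lesssim B$ if $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. Subscripts list the parameters on which $C$ may depend; unless we say otherwise, $C$ is absolute when there are none. The indicator function of $E$ is $\chi_E$. We abbreviate the $L^p(\R^{d+1})\to L^p(\R^d)$ operator norm to $\norm{\cdot}_{p\to p}$.

The Fourier transform on $\R^d$ is the unitary one,
\[
\hat f(\xi):=(2\pi)^{-d/2}\int_{\R^d}e^{-i\inn x\xi}f(x)\ud x.
\]
For a function $g(x,t)$, the symbol $\hat g(\xi,t)$ refers to the transform in $x$ alone. Convolution with a probability measure $\mu$ has as its multiplier the characteristic function $\int e^{-i\inn y\xi}\ud\mu(y)$. For the Cauchy distribution on $\R$, with density $\pi^{-1}(1+z^2)^{-1}$, this function is $e^{-|\xi|}$.

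The Sobolev space $H^1=H^1(\R)$ is normed by $\norm G_{H^1}^2:=\int_\R(|G|^2+|G'|^2)$, and its elements are taken to be continuous. Integration by parts shows that $G(b)$ is the $H^1$ inner product of $G$ with $\frac12e^{-|\,\cdot\,-b|}$. By the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{eq:kernel}
\Big|\sum_jG(b_j)\overline{c_j}\Big|^2\le\frac12\norm G_{H^1}^2\sum_{j,k}e^{-|b_j-b_k|}c_j\overline{c_k}
\end{equation}
for all finite families $b_j\in\R$, $c_j\in\mathbb C$. In particular, $\norm G_\infty^2\le\frac12\norm G_{H^1}^2$.

\section{Initial reductions and unfolding}\label{sec:reductions}

\subsection{Curves with finite crossing number}\label{subsec:curves}
We first check that Theorem~\ref{thm:main} applies to curves of finite type. Non-degenerate curves are the case $L=d$ of the following standard lemma.

\begin{lemma}\label{lem:type}
Suppose that $\gamma\in C^L(I)$ and that $\gamma^{(1)}(s),\dots,\gamma^{(L)}(s)$ span $\R^d$ for every $s\in I$. There exist $c>0$ and a partition of $I$ into finitely many intervals with the following property. For each interval $J$ of the partition and each $\xi\ne0$, there is $1\le m\le L$ such that
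\begin{equation}\label{eq:type}
|\inn{\gamma^{(m)}(s)}\xi|\ge c|\xi|\qquad\text{for all }s\in J.
\end{equation}
For this $m$ and $0\le i<m$, the function $\inn{\gamma^{(i)}}\xi$ takes each value at most $L$ times on $J$. In particular, $\kappa(\gamma)<\infty$.
\end{lemma}

\begin{proof}
By compactness, there is $c>0$ with $\max_m|\inn{\gamma^{(m)}(s)}\xi|\ge2c|\xi|$ for all $s$ and $\xi$. Choose the intervals so that each $\gamma^{(m)}$ oscillates by at most $c$ on each of them. This gives \eqref{eq:type}, and the second assertion follows from Rolle's theorem. Finally, if a hyperplane strictly separates $\gamma(s_j)$ from $\gamma(s_{j+1})$, then it contains $\gamma(s)$ for some $s\in(s_j,s_{j+1})$. Hence $\kappa(\gamma)$ is at most $L$ times the number of intervals.
\end{proof}

A non-constant real analytic curve satisfies the hypothesis within its affine hull. Indeed, a linear functional which annihilates all derivatives at one point is constant on the curve, and compactness of $I$ provides a uniform $L$.

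\subsection{Discretisation}
The passage from tubes to segments needs only a bound for the length of $\gamma$.

\begin{proof}[Theorem~\ref{thm:discrete} $\implies$ the upper bounds in Theorem~\ref{thm:main}]
Let $R:=\sup_I|\gamma|$. For $s_1\le\dots\le s_N$ and each coordinate $\gamma_i$ of $\gamma$,
\[
\sum_j|\gamma_i(s_{j+1})-\gamma_i(s_j)|\le2KR,
\]
because the open intervals with endpoints $\gamma_i(s_j)$, $\gamma_i(s_{j+1})$ lie in $[-R,R]$ and overlap at most $K$ times. So $\gamma$ has length at most $2dKR$. Sampling at equal steps of arclength, we find $s_1\le\dots\le s_N$ with
\[
2\le N\le2+2d^2KR/\delta
\]
such that every $\gamma(s)$ is within $\delta/d$ of some $v_j:=\gamma(s_j)$. For this $j$ we have $T_\delta(s)\subseteq T_{\delta'}(s_j)$, where $\delta':=(1+1/d)\delta$. The ratio of the volumes of these tubes is $(1+1/d)^d\le e$. Therefore, with $V=(v_1,\dots,v_N)$,
\[
\Nd g\le e\,\M_V\tilde g,\qquad\text{where}\quad\tilde g(x,t):=\frac1{|B(0,\delta')|}\int_{B(0,\delta')}|g(x-y,t)|\ud y.
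\]
Since $\norm{\tilde g}_p\le\norm g_p$ and $\kappa(V)\le K$, the upper bounds follow. For the last assertion of Theorem~\ref{thm:main}, note that $N\le(dK/\delta)^3$ when $R\le1$.
\end{proof}

\subsection{Unfolding}
Let $g\in L^2(\R^{d+1})$. For almost every $\xi$,
\begin{equation}\label{eq:F}
\widehat{\A_vg}(\xi)=F_\xi(\inn v\xi),\qquad\text{where}\quad F_\xi(a):=\frac12\int_Ie^{-ita}\hat g(\xi,t)\ud t.
\end{equation}
Plancherel's theorem in $t$ gives
\begin{equation}\label{eq:Fnorm}
\norm{F_\xi}_{H^1}^2=\frac\pi2\int_I(1+t^2)|\hat g(\xi,t)|^2\ud t,\qquad\text{so}\qquad\int_{\R^d}\norm{F_\xi}_{H^1}^2\ud\xi\le\pi\norm g_2^2.
\end{equation}
The order of the points $\inn{v_j}\xi$ on the line changes with $\xi$. The next lemma replaces them by points whose order does not.

\begin{lemma}[Unfolding]\label{lem:unfold}
Suppose $\kappa(V)\le K$. For $\xi\in\R^d$ and $1\le j\le N$, set
\begin{equation}\label{eq:b}
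b_j(\xi):=\sum_{1\le i<j}|\inn{v_{i+1}-v_i}\xi|.
\end{equation}
For every $F\in H^1$ there is $G\in H^1$ such that
\[
G(b_j(\xi))=F(\inn{v_j}\xi)\quad\text{for all }j\qquad\text{and}\qquad\norm G_{H^1}^2\le(K+2)\norm F_{H^1}^2.
\]
\end{lemma}

\begin{proof}
Write $a_j:=\inn{v_j}\xi$ and $b_j:=b_j(\xi)$, so that $b_{j+1}-b_j=|a_{j+1}-a_j|$. There is a continuous $\theta\colon\R\to\R$ with $\theta(b_j)=a_j$ which is affine with slope $\pm1$ on each $[b_j,b_{j+1}]$, and has slope $1$ on $(-\infty,b_1]$ and $[b_N,\infty)$. Put $G:=F\circ\theta$. Changing variables on each piece,
\[
\norm G_{H^1}^2\le\int_\R\big(|F(a)|^2+|F'(a)|^2\big)\big(2+\nu(a)\big)\ud a,
\]
where $\nu(a)$ counts the $j$ for which $a$ lies strictly between $a_j$ and $a_{j+1}$. By the definition of the crossing number, $\nu(a)\le K$.
\end{proof}

\subsection{The range $1\le p<2$}\label{subsec:small p}
Here the square function argument of \cite{Cor82} is enough. We use the inequality
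\begin{equation}\label{eq:increment}
|G(b')-G(b)|^2\le2\int_b^{b'}(|G|^2+|G'|^2)\qquad\text{for }b\le b'.
\end{equation}
To see it, write $[b,b']=[m-h,m+h]$ and $w(a):=\cosh(a-m)/\cosh h$. Then $G(b')-G(b)=\int_b^{b'}(G'w+Gw')$, while $\int_b^{b'}(w^2+(w')^2)=2\tanh h\le2$. The Cauchy--Schwarz inequality gives \eqref{eq:increment}.

Apply \eqref{eq:increment} on the intervals $[b_j(\xi),b_{j+1}(\xi)]$, to the function $G$ which Lemma~\ref{lem:unfold} associates to $F_\xi$. Summing in $j$, integrating in $\xi$ and using \eqref{eq:Fnorm}, we obtain
\begin{equation}\label{eq:square}
\sum_j\norm{\A_{v_{j+1}}g-\A_{v_j}g}_2^2\le2\pi(K+2)\norm g_2^2\qquad\text{whenever }\kappa(V)\le K.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:discrete} for $1\le p<2$]
Passing to a subsequence does not increase the crossing number. Indeed, a hyperplane can be translated slightly so that it avoids all the $v_j$ and keeps every strict separation. If it then separates $v_j$ from $v_k$, with $j<k$, it separates $v_i$ from $v_{i+1}$ for some $j\le i<k$.

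Let $n:=\lceil\log_2N\rceil$. By repeating the last point, we may assume that $V$ has $2^n$ terms. Set $V_n:=V$, and let $V_{k-1}$ consist of the odd-numbered terms of $V_k$. Let $D_kg$ be the vector of differences $\A_{w'}g-\A_wg$ over consecutive terms $w,w'$ of $V_k$. Pointwise,
\[
\M_{V_k}g\le\M_{V_{k-1}}g+\norm{D_kg}_{\ell^p}.
\]
The linear operator $D_k$ maps $L^1$ to $L^1(\ell^1)$ with norm at most $2^k$. By \eqref{eq:square}, it maps $L^2$ to $L^2(\ell^2)$ with norm $O(\sqrt K)$. The Riesz--Thorin theorem now gives
\begin{equation}\label{eq:chaining}
\norm{\M_V}_{p\to p}\lesssim1+K^{1-1/p}\sum_{k=1}^n2^{k(2/p-1)}\qquad\text{for }1\le p\le2.
\end{equation}
For $p<2$ the sum is $O_p(N^{2/p-1})$.
\end{proof}

\subsection{The range $p\ge2$}
At $p=2$, the estimate \eqref{eq:chaining} only gives $\sqrt K\log N$. To do better, we use the way in which the gaps $b_{j+1}(\xi)-b_j(\xi)$ depend on $\xi$.

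\begin{definition}\label{def:adm}
A function $\ell\colon\R^d\to[0,\infty)$ is \emph{admissible} if $e^{-\ell/2}$ is the characteristic function of a symmetric probability measure on $\R^d$.
\end{definition}

For $w\in\R^d$, the function $\xi\mapsto|\inn w\xi|$ is admissible: take the law of $Zw/2$, where $Z$ has the Cauchy distribution. Finite sums of admissible functions are admissible, by convolution. So are continuous pointwise limits, by L\'evy's continuity theorem.

\begin{proposition}\label{prop:main}
Let $\ell_1,\dots,\ell_{N-1}$ be admissible and set $b_j:=\sum_{i<j}\ell_i$. Let $u_1,\dots,u_N,W\in L^2(\R^d)$. Suppose that for almost every $\xi$ there is $G_\xi\in H^1$ with
\[
G_\xi(b_j(\xi))=\hat u_j(\xi)\quad\text{for }1\le j\le N\qquad\text{and}\qquad\norm{G_\xi}_{H^1}\le W(\xi).
\]
Then
\[
\big\lVert\max_j|u_j|\big\rVert_2^2\le\tfrac12\big(1+4\lceil\log_2N\rceil\big)\norm W_2^2.
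\]
\end{proposition}

\begin{proof}[Proposition~\ref{prop:main} $\implies$ Theorem~\ref{thm:discrete} for $p\ge2$]
Take $u_j:=\A_{v_j}g$ and $\ell_i(\xi):=|\inn{v_{i+1}-v_i}\xi|$, so that $b_j$ is given by \eqref{eq:b}. By \eqref{eq:F} and Lemma~\ref{lem:unfold}, the hypothesis holds with $W(\xi):=(K+2)^{1/2}\norm{F_\xi}_{H^1}$. In view of \eqref{eq:Fnorm},
\[
\norm{\M_Vg}_2^2\le\frac\pi2(K+2)\big(1+4\lceil\log_2N\rceil\big)\norm g_2^2.
\]
For any measurable choice of index $j(x)$, the linear operator $g\mapsto\A_{v_{j(x)}}g(x)$ obeys this bound and is a contraction on $L^\infty$. The Riesz--Thorin theorem gives the remaining exponents.
\end{proof}

\section{The proof of Proposition~\ref{prop:main}}\label{sec:proof}

\subsection{Rota's inequality}
The following lemma is the convolution case of a theorem of Rota \cite{Rota}; see \cite{Stein} for its use in harmonic analysis. We include the proof. It relies on Doob's inequality, which states that
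\[
\E\max_k\big|\E[X\mid\mathcal G_k]\big|^2\le4\,\E|X|^2
\]
for every finite monotone sequence of $\sigma$-algebras $\mathcal G_k$ on a probability space.

\begin{lemma}[Rota]\label{lem:rota}
Let $S_1,\dots,S_n$ be the operators of convolution with symmetric probability measures $\mu_1,\dots,\mu_n$ on $\R^d$. Then
\[
\Big\lVert\max_{0\le k\le n}|S_1^2\cdots S_k^2f|\Big\rVert_2\le2\norm f_2\qquad\text{for }f\in L^2(\R^d),
\]
where the empty product is the identity.
\end{lemma}

\begin{proof}
By density we may assume $f\in C_c(\R^d)$. Let $Y_1,\dots,Y_n$ be independent random vectors with laws $\mu_1,\dots,\mu_n$, and put $f_k:=S_1\cdots S_kf$. For fixed $z\in\R^d$,
\[
f_k(z-Y_{k+1}-\dots-Y_n)=\E\big[f(z-Y_1-\dots-Y_n)\mid Y_{k+1},\dots,Y_n\big].
\]
Applying Doob's inequality and integrating in $z$,
\[
\E\int_{\R^d}\max_k|f_k(z-Y_{k+1}-\dots-Y_n)|^2\ud z\le4\norm f_2^2.
\]
Substitute $z=x+Y_1+\dots+Y_n$ in the inner integral. This yields
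\[
\int_{\R^d}\E\max_k|f_k(x+Y_1+\dots+Y_k)|^2\ud x\le4\norm f_2^2.
\]
By symmetry of the measures, $\E f_k(x+Y_1+\dots+Y_k)=S_1^2\cdots S_k^2f(x)$. Jensen's inequality completes the proof.
\end{proof}

\subsection{The quadratic form}
Let $\ell_i$ and $b_j$ be as in Proposition~\ref{prop:main}. Denote by $P_{j,k}$ the self-adjoint operator on $L^2(\R^d)$ with multiplier $e^{-|b_j-b_k|}$, and by $S_i$ the operator with multiplier $e^{-\ell_i/2}$. Since $b_1\le\dots\le b_N$ at every frequency, for $j\le m\le k$ we have
\begin{equation}\label{eq:factor}
P_{j,k}=P_{k,m}P_{j,m},\qquad P_{j,m}=S_{m-1}^2\cdots S_j^2,\qquad P_{k,m}=S_m^2\cdots S_{k-1}^2.
\end{equation}
Below, $(\cdot\,,\cdot)$ is the inner product of $L^2(\R^d)$.

\begin{lemma}\label{lem:form}
If $h_1,\dots,h_N\in L^2(\R^d)$ vanish outside pairwise disjoint sets, then
\[
\sum_{j,k=1}^N(P_{j,k}h_j,h_k)\le\big(1+4\lceil\log_2N\rceil\big)\sum_{j=1}^N\norm{h_j}_2^2.
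\]
\end{lemma}

\begin{proof}
For a block $J$ of consecutive indices, let
\[
Q(J):=\sum_{j,k\in J}(P_{j,k}h_j,h_k)\qquad\text{and}\qquad\sigma(J):=\sum_{j\in J}\norm{h_j}_2^2.
\]
We show by induction on $n$ that $Q(J)\le(1+4n)\sigma(J)$ whenever $\#J\le2^n$. If $J$ is a single index, then $Q(J)=\sigma(J)$. Otherwise choose $m\in J$ so that the blocks $J_-:=\{j\in J:j\le m\}$ and $J_+:=\{j\in J:j>m\}$ are non-empty and have at most $2^{n-1}$ elements each. By the first identity in \eqref{eq:factor},
\begin{equation}\label{eq:split}
Q(J)=Q(J_-)+Q(J_+)+2\operatorname{Re}(H_-,H_+),\qquad H_\pm:=\sum_{j\in J_\pm}P_{j,m}h_j.
\end{equation}
By the other two identities, Lemma~\ref{lem:rota} applies to each of the families $(P_{j,m})_{j\in J_-}$ and $(P_{j,m})_{j\in J_+}$. Hence, for every $f\in L^2(\R^d)$,
\[
|(H_\pm,f)|\le\int_{\R^d}\Big(\sum_{j\in J_\pm}|h_j|\Big)\max_{j\in J_\pm}|P_{j,m}f|\le2\,\sigma(J_\pm)^{1/2}\norm f_2,
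\]
where the last step also uses the disjointness. Thus $\norm{H_\pm}_2^2\le4\sigma(J_\pm)$, and
\[
2|(H_-,H_+)|\le\norm{H_-}_2^2+\norm{H_+}_2^2\le4\sigma(J).
\]
Inserting this and the induction hypothesis into \eqref{eq:split} closes the induction.
\end{proof}

\subsection{Conclusion of the argument}
It remains to linearise the maximum, in the manner of Kolmogorov--Seliverstov (compare \cite{Bar}).

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $U:=\max_j|u_j|\in L^2(\R^d)$. Partition $\R^d$ into measurable sets $X_j$ with $U=|u_j|$ on $X_j$, and put $h_j:=u_j\chi_{X_j}$. Then
\[
\norm U_2^2=\sum_j\norm{h_j}_2^2=\sum_j(u_j,h_j)=\int_{\R^d}\sum_j\hat u_j(\xi)\overline{\hat h_j(\xi)}\ud\xi.
\]
By the hypothesis and \eqref{eq:kernel}, for almost every $\xi$ the modulus of the integrand is at most
\[
W(\xi)\Big(\frac12\sum_{j,k}e^{-|b_j(\xi)-b_k(\xi)|}\hat h_j(\xi)\overline{\hat h_k(\xi)}\Big)^{1/2}.
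\]
(No measurability of $\xi\mapsto G_\xi$ is needed for this.) The Cauchy--Schwarz inequality, Plancherel's theorem and Lemma~\ref{lem:form} give
\[
\norm U_2^4\le\frac12\norm W_2^2\sum_{j,k}(P_{j,k}h_j,h_k)\le\frac12\big(1+4\lceil\log_2N\rceil\big)\norm W_2^2\norm U_2^2.
\]
This proves the proposition, and with it all the upper bounds in \S\ref{sec:intro}.
\end{proof}

\section{Sharpness of Theorems~\ref{thm:main} and~\ref{thm:discrete}}\label{sec:sharp}

The lower bounds in Theorem~\ref{thm:main} hold for every non-constant continuous curve, and come from planar examples. Let $R:=\sup_I|\gamma|$. Testing on the indicator function of $B(0,R+2)\times I$ shows that $\norm{\Nd}_{p\to p}\gtrsim_{d,\gamma}1$. We may therefore assume that $p<\infty$ and that $\delta$ is small in terms of $\gamma$.

After permuting coordinates, the range of $\gamma_1$ contains an interval $[\alpha,\alpha+2\rho]$ with $\rho>0$. Put $\varepsilon:=\delta/\rho$ and write $x=(x_1,x')$, omitting $x'$ if $d=1$. Given a measurable set $E\subseteq\R\times I$, let
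\[
g_E(x,t):=\chi_E\big(\rho^{-1}(x_1+\alpha t),t\big)\,\chi_{\{|x'|\le R+2\}},\qquad\text{so that}\quad\norm{g_E}_p^p\sim_{d,\gamma}|E|.
\]
Suppose that $u\in[0,1)$, $v\in[0,2]$ and $t\in I$ satisfy
\begin{equation}\label{eq:slice}
[u-tv-\varepsilon,\,u-tv+\varepsilon]\times\{t\}\subseteq E.
\end{equation}
If $x=(\rho u,x')$ with $|x'|\le1$, and $\gamma_1(s)=\alpha+\rho v$, then $g_E(x-y,t)=1$ whenever $|y-t\gamma(s)|\le\delta$. Consequently, if for every $u\in[0,1)$ there is $v\in[0,2]$ such that \eqref{eq:slice} holds for a set of $t$ of measure $\tau$, then
\begin{equation}\label{eq:test}
\norm{\Nd}_{p\to p}\gtrsim_{d,\gamma}\tau|E|^{-1/p}.
\end{equation}

\subsection{Sharpness for $1\le p<2$}
Take $E:=[-2\varepsilon,2\varepsilon]\times[1-\varepsilon,1]$ and $v:=u$. Then \eqref{eq:slice} holds for $1-\varepsilon\le t\le1$, and \eqref{eq:test} gives $\norm{\Nd}_{p\to p}\gtrsim_{d,\gamma}\delta^{1-2/p}$. For non-degenerate curves this bound is in \cite[\S5.1]{GS}.

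\subsection{Sharpness for $2\le p<\infty$}\label{subsec:compression}
For non-degenerate curves, the logarithmic lower bound is asserted in \cite[\S5.2]{GS}, by testing on a single tube. That example leads to a convergent sum when $p>2$. We use instead a standard Besicovitch-type compression based on binary digits (compare \cite{Keich}).

Let $n$ be the largest integer with $\varepsilon\le4^{-n}$. Then $n\sim_\gamma\log\delta^{-1}$ and $\varepsilon\le2^{-n}/n$. Set $t_i:=\min\{\frac12+\frac i{2n},1\}$ for $i\ge0$. If $u\in[0,1)$ has binary expansion $\sum_{i\ge1}u_i2^{-i}$, choose
\[
v:=\sum_{i\ge1}\frac{u_i2^{-i}}{t_i}\in[0,2],\qquad\text{so that}\qquad u-tv=\sum_{i\ge1}u_i2^{-i}\Big(1-\frac t{t_i}\Big).
\]
Let $1\le k\le n$ and $t\in(t_{k-1},t_k]$. For $i>k$ we have $0\le1-t/t_i\le(i-k+1)/n$. The terms with $i>k$ therefore contribute at most $3\cdot2^{-k}/n$ to the last sum. The sum of the first $k$ terms takes at most $2^k$ values as $u$ varies. Define the slice of $E$ at height $t$ to be the union of the closed intervals of radius $4\cdot2^{-k}/n$ centred at these values, and let the slices with $t\le1/2$ be empty.

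Every slice has measure at most $8/n$, so $|E|\le4/n$. Moreover, \eqref{eq:slice} holds for all $t\in(1/2,1]$. By \eqref{eq:test},
\[
\norm{\Nd}_{p\to p}\gtrsim_{d,\gamma}n^{1/p}\sim_\gamma(\log\delta^{-1})^{1/p}.
\]
The proof of Theorem~\ref{thm:main} is complete.

\subsection{Sharpness in the crossing number}\label{subsec:sharpK}
Let $d=2$, and let $K\ge1$ and $N\ge\max\{2,K^3\}$ be integers. We construct a sequence $V$ of at most $N$ points with
\[
\kappa(V)\le K\qquad\text{and}\qquad\norm{\M_V}_{2\to2}^2\gtrsim K\log N.
\]
Repeating the last point then gives exactly $N$ terms. We may assume that $N$ exceeds a large absolute constant, since otherwise a single point suffices.

Put $k:=\lceil K/2\rceil$ and $M:=\lfloor N/k\rfloor$. Let $V$ be the grid
\[
M^{-1}\big(\{1,\dots,M\}\times\{1,\dots,k\}\big),
\]
listed row by row from left to right. A line strictly separates at most one consecutive pair within each row, so $\kappa(V)\le2k-1\le K$.

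For $v\in V$, let $X_v$ be the open axis-parallel square of side $1/M$ centred at $v$. These squares are disjoint. With $g(y,t):=\chi_I(t)\sum_v\chi_{X_v}(y+tv)$ we have
\[
\tfrac12\norm g_2^2=\sum_v\int_{X_v}\A_vg\le(k/M)^{1/2}\norm{\M_V}_{2\to2}\norm g_2.
\]
At height $t$, the $v$th term of $g$ is the indicator function of a square of side $1/M$ centred at $(1-t)v$. For $v\ne w$, the two squares overlap in area at least $1/(4M^2)$ when $0\le1-t\le(2M|v-w|_\infty)^{-1}$. Furthermore, for each $v$ and each integer $k\le m\le M/2$, at least $k$ points $w\in V$ satisfy $M|v-w|_\infty=m$. Hence
\[
\norm{\M_V}_{2\to2}^2\ge\frac M{4k}\norm g_2^2\ge\frac M{4k}\cdot\frac{kM}{8M^2}\sum_{k\le m\le M/2}\frac km\ge\frac k{32}\log\frac M{2k}.
\]
Since $M/(2k)\ge N/(4k^2)\ge N^{1/3}/4$, the right-hand side is $\gtrsim K\log N$.

\section{Further extensions}\label{sec:ext}

The application in \cite{BGHS} calls for tubes whose cross-sections are adapted to the Frenet frame. Proposition~\ref{prop:main} covers these as well. Throughout this section $\gamma$ is smooth and non-degenerate, and implicit constants may depend on $d$ and $\gamma$.

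Let $e_1(s),\dots,e_d(s)$ be the Gram--Schmidt orthonormalisation of $\gamma^{(1)}(s),\dots,\gamma^{(d)}(s)$. For $\mathbf r=(r_1,\dots,r_d)$ with positive entries, set
\[
T_{\mathbf r}(s):=\{(y,t)\in\R^d\times I:|\inn{y-t\gamma(s)}{e_i(s)}|\le r_i\text{ for }1\le i\le d\}.
\]
Define $\Nr$ in the same way as $\Nd$, with $T_{\mathbf r}(s)$ in place of $T_\delta(s)$. The bound $\norm{\Nr}_{2\to2}\lesssim(\log r_d^{-1})^{d/2}$ is given in \cite[Theorem~6.1]{GS} (see also \cite{GSthesis}), under conditions equivalent to
\begin{equation}\label{eq:old}
r_d\le\dots\le r_1\le r_2^{1/2}\qquad\text{and}\qquad r_i^2\le r_{i-1}r_{i+1}\quad\text{for }1<i<d.
\end{equation}
We lower the exponent to $1/2$ and keep only the monotonicity assumption.

\begin{theorem}\label{thm:aniso}
Let $0<r_d\le\dots\le r_1<1$ and $2\le p\le\infty$. Then
\[
\big(\log(2/r_1)\big)^{1/p}\lesssim\norm{\Nr}_{L^p(\R^{d+1})\to L^p(\R^d)}\lesssim\big(\log(2/r_d)\big)^{1/p}.
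\]
\end{theorem}

Under \eqref{eq:old} we have $r_{i+1}/r_i\ge r_2/r_1\ge r_1$, and so $r_d\ge r_1^d$. The two bounds are therefore comparable throughout the range considered in \cite{GS}.

\begin{proof}
For the lower bound we may assume that $r_1$ is small. We have $T_{\mathbf r}(s)\subseteq T_\delta(s)$ with $\delta:=\sqrt d\,r_1$. In the example of \S\ref{subsec:compression}, for each relevant $x$ there is $s$ such that $g_E(x-y,t)=1$ for all $(y,t)\in T_\delta(s)$ with $t>1/2$. Thus $\Nr g_E(x)\ge1/4$ at these points, and the lower bound follows.

For the upper bound it suffices, by interpolation, to consider $p=2$ and $g\ge0$.

\medskip\noindent\textit{Step 1: Cauchy averages.}
If $|s-s'|$ is at most a small multiple of $r_d$, then $T_{\mathbf r}(s)\subseteq T_{2\mathbf r}(s')$. So we need only the averages over $T_{2\mathbf r}(s_j)$, for equally spaced points $-1=s_1<\dots<s_N=1$ with $N\lesssim r_d^{-1}$.

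Each $e_i(s)$ is a linear combination of $\gamma^{(1)}(s),\dots,\gamma^{(i)}(s)$ with bounded coefficients. Since the $r_i$ are non-increasing, every $y$ with $|\inn y{e_i(s)}|\le2r_i$ for all $i$ has the form $\sum_iz_ir_i\gamma^{(i)}(s)$ with $|z_i|\lesssim1$. The Jacobian of $z\mapsto y$ is comparable to $r_1\cdots r_d$. It follows that $\Nr g\lesssim\max_ju_j$, where
\[
u_j(x):=\int_{\R^d}\A_{\gamma(s_j)}g\Big(x-\sum_{i=1}^dz_ir_i\gamma^{(i)}(s_j)\Big)\prod_{i=1}^d\frac{\mathrm dz_i}{\pi(1+z_i^2)}.
\]
Fix $\xi\ne0$, let $F:=F_\xi$ be as in \eqref{eq:F}, and write
\[
\phi:=\inn\gamma\xi,\qquad\Psi:=\sum_{i=1}^dr_i|\phi^{(i)}|,\qquad\omega:=|\phi'|+\sum_{i=1}^dr_i|\phi^{(i+1)}|.
\]
Then $\hat u_j(\xi)=e^{-\Psi(s_j)}F(\phi(s_j))$.

\medskip\noindent\textit{Step 2: Unfolding.}
By non-degeneracy, the continuous function $\omega$ is positive. Hence $b(s):=\int_{-1}^s\omega$ is a $C^1$ diffeomorphism of $I$ onto $[0,b(1)]$. As a function of $\xi$, each $\ell_j:=\int_{s_j}^{s_{j+1}}\omega$ is continuous, and is a limit of Riemann sums of the form $\sum_w|\inn w\xi|$. It is therefore admissible, by the remarks after Definition~\ref{def:adm}.

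Define $G$ on $[0,b(1)]$ by
\[
G(b(s)):=e^{-\Psi(s)}F(\phi(s)).
\]
Extend it by $G(a):=G(0)e^a$ for $a<0$ and $G(a):=G(b(1))e^{b(1)-a}$ for $a>b(1)$. Then $G(\sum_{i<j}\ell_i)=\hat u_j(\xi)$. By Proposition~\ref{prop:main} and \eqref{eq:Fnorm}, it remains to prove that $\norm G_{H^1}\lesssim\norm F_{H^1}$, uniformly in $\xi$ and $\mathbf r$.

\medskip\noindent\textit{Step 3: The $H^1$ estimate.}
The two half-lines contribute at most $2\norm F_\infty^2\le\norm F_{H^1}^2$ to $\norm G_{H^1}^2$. The function $\Psi$ is Lipschitz, with $|\Psi'|\le\omega$ almost everywhere. So, almost everywhere on $I$,
\[
|G'\circ b|\le e^{-\Psi}\big(|F\circ\phi|+|F'\circ\phi|\,|\phi'|/\omega\big).
\]
Substituting $a=b(s)$ and using $|\phi'|\le\omega$, we find
\begin{align*}
\int_0^{b(1)}(|G|^2+|G'|^2)\le{}&3\int_I\big(|F\circ\phi|^2+|F'\circ\phi|^2\big)|\phi'|\ud s\\
&+3\norm F_\infty^2\sum_{i=1}^d\int_Ie^{-2\Psi}r_i|\phi^{(i+1)}|\ud s.
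\end{align*}
By Lemma~\ref{lem:type}, $\phi$ takes each value $O(1)$ times. The first term on the right is therefore $O(\norm F_{H^1}^2)$.

For the second term, consider an interval $J$ from Lemma~\ref{lem:type}, and let $m\le d$ be as in \eqref{eq:type}. If $i<m$, then $\phi^{(i)}$ takes each value at most $d$ times on $J$. Since $\Psi\ge r_i|\phi^{(i)}|$, the substitution $a=r_i\phi^{(i)}(s)$ gives
\[
\int_Je^{-2\Psi}r_i|\phi^{(i+1)}|\ud s\le d\int_\R e^{-2|a|}\ud a=d.
\]
If $i\ge m$, then $r_i\le r_m$ and $\Psi\ge cr_m|\xi|$ on $J$, so that
\[
e^{-2\Psi}r_i|\phi^{(i+1)}|\lesssim r_m|\xi|\,e^{-2cr_m|\xi|}\lesssim1\qquad\text{on }J.
\]
Summing over $i$ and $J$ yields $\norm G_{H^1}\lesssim\norm F_{H^1}$, as required.
\end{proof}

\end{document}
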